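\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Mut}{\mathrm{Mut}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\heading}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1} #2{\bf :} }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Short Proofs of the Imprimitivity and Morphism Theorems for Multiplicative Unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ng's imprimitivity theorem for multiplicative
unitaries of discrete type. The fullness of the Haar projection in the
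crossed product comes from slicing one identity for a unitary multiplier.
The argument uses no basic construction, Peter--Weyl decomposition,
faithfulness of the Haar state or amenability. We also derive Ng's
equivalent descriptions of a morphism from two short lemmas.
\end{abstract}

\heading{0. Introduction}

In [6], Ng made the multiplicative unitaries of Baaj and Skandalis [1] into
a category and proved two principal results. The morphism theorem [6, 4.9]
says that birepresentations, Hopf $*$-homomorphisms and mutual coactions
describe the same arrows. The imprimitivity theorem [6, 6.2] is our main
subject. It concerns a normal sub-multiplicative unitary $W$ of $V$ with
quotient $U$, all of discrete type, and says that the full algebra of $W$
is strongly Morita equivalent to the crossed product of the full algebra of
$V$ by the coaction of the quotient.

The proof in [6] assumes that $U$ is amenable. It uses a theorem of
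Watatani [9] to recognise an ideal of the crossed product as a basic
construction. To see that this ideal is everything, it proves a density
lemma from the faithfulness of the Haar state and the Hahn--Banach theorem.
In [7], Ng extended this method to all effective (that is, free) coactions
of compact quantum groups, and dispensed with amenability. De Commer and
Yamashita [2] gave another proof, together with a converse, by means of
isotypical components and Galois maps.

We work with the unitary that implements the coaction, and postpone slicing
it until the last step. Let $A$ carry an effective coaction $\epsilon$ of a
unital Hopf $C^*$-algebra $D$. Let $C$ be the crossed product and
$u\in M(C\ot D)$ the implementing unitary. With brackets for closed linear
spans,
\[
[(C\ot1)\,u\,(A\ot1)]=[(C\ot1)\,\epsilon(A)]\,u=(C\ot D)\,u=C\ot D .
\]
Slicing by the Haar state $h$ gives $[CpA]=C$, where $p=(\id\ot h)(u)$.
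So $p$ is full. The invariance of $h$ identifies $pCp$ with the fixed point
algebra, and the theorem follows. The details are in Section 3, which can
be read before Section 2.

The theorems are not new. Our contribution is this proof of fullness, which
replaces the density lemma of [6, 7] and the spectral decomposition of [2].
Absorbing a unitary multiplier into a closed span is a standard device from
[1] and [10], where it yields the cancellation laws. The description of the
fixed point algebra as a corner is due to Rosenberg [8] for compact groups;
see [2, Section 2] for the quantum case. The related connection between
freeness and invariant vectors appears in [5].

Section 2 proves the morphism theorem. Its ingredients come from [6], and
the theorem is also treated by Kustermans [3] and by Meyer, Roy and
Woronowicz [4] in their settings. The saving there is more modest. The
existence and uniqueness of liftings, and their correspondence with
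homomorphisms, all follow at once because a certain bijection factors
through an injection.

From the literature we take only the constructions needed to state the two
theorems, and the existence of the Haar state.

\heading{1. Preliminaries and Notation}

Tensor products are minimal, and $[\,\cdot\,]$ denotes the closed linear
span. We write $\Mor(A,B)$ for the non-degenerate $*$-homomorphisms
$A\to M(B)$. These maps, and slice maps, are extended to multipliers. The
letter $\omega$ ranges over the normal functionals on the relevant
$\cL(H)$. Every comultiplication is called $\delta$. Thus a Hopf
$C^*$-algebra $S$ has a coassociative $\delta\in\Mor(S,S\ot S)$ such that
$\delta(S)(1\ot S)$ and $\delta(S)(S\ot1)$ lie in $S\ot S$.

\stmt{Definition}{1.1} Let $S$ and $B$ be Hopf $C^*$-algebras.

\noindent (a) $\Hom(S,B)$ is the set of {\it Hopf $*$-homomorphisms}, that
is, of $\phi\in\Mor(S,B)$ with $\delta\phi=(\phi\ot\phi)\delta$.

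\noindent (b) $\Bi(S,B)$ is the set of {\it unitary birepresentations},
that is, of unitaries $Y\in M(S\ot B)$ with
$(\delta\ot\id)(Y)=Y_{13}Y_{23}$ and $(\id\ot\delta)(Y)=Y_{12}Y_{13}$.

\noindent (c) A {\it coaction} of $B$ on a $C^*$-algebra $A$ is a map
$\epsilon\in\Mor(A,A\ot B)$ with $\epsilon(A)(1\ot B)\subseteq A\ot B$ and
$(\epsilon\ot\id)\epsilon=(\id\ot\delta)\epsilon$. It need not be
injective. Its fixed point algebra is
$A^\epsilon=\{a\in A:\epsilon(a)=a\ot1\}$.

\noindent (d) $\Mut(S,B)$ is the set of {\it mutual coactions}, that is, of
coactions $\epsilon$ of $B$ on $S$ with
$(\delta\ot\id)\epsilon=(\id\ot\epsilon)\delta$.
\par\medskip

A unitary $V$ on $H_V\ot H_V$ is multiplicative if
$V_{12}V_{13}V_{23}=V_{23}V_{12}$. A {\it representation} $X$ and a
{\it corepresentation} $Y$ of $V$ on a Hilbert space $K$ are unitaries on
$K\ot H_V$ and $H_V\ot K$ respectively such that
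\[
X_{12}X_{13}V_{23}=V_{23}X_{12},\qquad V_{12}Y_{13}Y_{23}=Y_{23}V_{12}.
\]
Put $\hat S_X=[(\id\ot\omega)(X)]$ and $S_Y=[(\omega\ot\id)(Y)]$. One calls
$V$ a {\it $C^*$-multiplicative unitary} if these spaces are always
$C^*$-algebras, with $X\in M(\hat S_X\ot S_V)$ and
$Y\in M(\hat S_V\ot S_Y)$. Regular multiplicative unitaries have this
property.

Such a $V$ has four Hopf $C^*$-algebras (see [1, A.6], [10, Section 5] and
[6, 2.2]). The reduced ones are $S_V$, with $\delta(x)=V(x\ot1)V^*$, and
$\hat S_V$, with $\delta(x)=V^*(1\ot x)V$. We denote the full ones by
$\hat S^p_V$ and $S^p_V$; in [6] they are $(\hat S_V)_p$ and $(S_V)_p$.
They are the closed spans of the slices of the universal representation
$V'\in M(\hat S^p_V\ot S_V)$ and of the universal corepresentation
$V''\in M(\hat S_V\ot S^p_V)$ respectively, and
\[
(\delta\ot\id)(V')=V'_{13}V'_{23},\qquad
(\id\ot\delta)(V'')=V''_{12}V''_{13}. \tag{1}
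\]
Universality means that $\psi\mapsto(\psi\ot\id)(V')$ and
$\phi\mapsto(\id\ot\phi)(V'')$ are bijections from the non-degenerate
representations of $\hat S^p_V$ and $S^p_V$ onto the representations and
corepresentations of $V$. The unitary $V$ itself corresponds to surjective
Hopf $*$-homomorphisms $\rho_V:\hat S^p_V\to\hat S_V$ and
$L_V:S^p_V\to S_V$. The unitary $1$, with $K=\mathbb C$, corresponds to the
{\it co-identities} $e$ of the full algebras. By (1),
$(e\ot\id)\delta=\id=(\id\ot e)\delta$.

\stmt{Lemma}{1.2} Let $B$ be a $C^*$-algebra and $Y\in M(\cK(H_V)\ot B)$ a
unitary satisfying the corepresentation equation. Then
$Y=(\id\ot\phi)(V'')$ for a unique $\phi\in\Mor(S^p_V,B)$. The
corresponding statement holds for representations and $V'$.
\pf Represent $B$ faithfully and non-degenerately, and let $\phi$ be given
by universality. Then $\phi(S^p_V)=[(\omega\ot\id)(Y)]\subseteq M(B)$ and
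\[
[\phi(S^p_V)B]=[(\omega\ot\id)(Y(\cK(H_V)\ot B))]=B.
\]
For representations, slice the other leg.\done

\stmt{Definition}{1.3} ([6]) (a) A $C^*$-multiplicative unitary $V$ is
{\it basic} if there is a unitary $V_p\in M(\hat S^p_V\ot S^p_V)$ with
\[
V'_{12}(V_p)_{13}V''_{23}=V''_{23}V'_{12}. \tag{2}
\]
(b) A {\it $U$-$V$-birepresentation} is a unitary on $H_U\ot H_V$ that is
both a corepresentation of $U$ and a representation of $V$.
\par\medskip

Applying $\rho_V$ to the first leg of (2), or $L_V$ to the third, gives
\[
(\rho_V\ot\id)(V_p)=V'',\qquad(\id\ot L_V)(V_p)=V'.
\]
The {\it antipodes} of $S_V$ and $S^p_V$ are the densely defined maps
\[
\kappa_V:(f\ot\id)(V')\mapsto(f\ot\id)(V'^*),\qquad
j_V:(f\ot\id)(V_p)\mapsto(f\ot\id)(V_p^*),
\]
where $f\in(\hat S^p_V)^*$. They are well defined because
$\hat S^p_V=[(\id\ot\omega)(V')]$, so that either slice determines $f$.
Clearly $L_Vj_V=\kappa_VL_V$ on the domain of $j_V$. The antipodes of
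$\hat S_V$ and $\hat S^p_V$ are defined by slicing the second legs of $V''$
and $V_p$.

\heading{2. Birepresentations and their Liftings}

In this section $U$ and $V$ are basic.

\stmt{Lemma}{2.1} For every Hopf $C^*$-algebra $B$, the following four maps
are bijections:
\begin{gather*}
\Hom(S^p_V,B)\xrightarrow{\ \phi\mapsto(\id\ot\phi)(V_p)\ }
\Bi(\hat S^p_V,B)\xrightarrow{\ \rho_V\ot\id\ }\Bi(\hat S_V,B),\\
\Hom(\hat S^p_V,B)\xrightarrow{\ \psi\mapsto(\psi\ot\id)(V_p)\ }
\Bi(B,S^p_V)\xrightarrow{\ \id\ot L_V\ }\Bi(B,S_V).
\end{gather*}
\pf At first let $B$ be any $C^*$-algebra. Write $\cR(S,B)$ for the set of
unitaries $Y\in M(S\ot B)$ with $(\delta\ot\id)(Y)=Y_{13}Y_{23}$. By (2),
$(V_p)_{13}V''_{23}=V'^*_{12}V''_{23}V'_{12}$. Apply $\delta$ to the first
leg of this equation, and then use the equation twice:
\[
(\delta\ot\id)(V_p)_{124}V''_{34}
=V'^*_{23}V'^*_{13}V''_{34}V'_{13}V'_{23}
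=(V_p)_{14}(V_p)_{24}V''_{34}.
\]
Hence $V_p\in\cR(\hat S^p_V,S^p_V)$, and the formulas in the first row
define maps
\[
\Mor(S^p_V,B)\longrightarrow\cR(\hat S^p_V,B)\longrightarrow
\cR(\hat S_V,B). \tag{3}
\]
Their composite $\phi\mapsto(\id\ot\phi)(V'')$ is bijective by Lemma 1.2.
Slicing the third leg of $V'_{13}V_{23}=V'^*_{12}V_{23}V'_{12}$ shows that
$(\id\ot\rho_V)\delta(x)=V'^*(1\ot\rho_V(x))V'$ for $x\in\hat S^p_V$. So
$Y\in\cR(\hat S^p_V,B)$ is determined by $Z=(\rho_V\ot\id)(Y)$ through
\[
Y_{13}Z_{23}=V'^*_{12}Z_{23}V'_{12}.
\]
Thus the second map in (3) is injective, and therefore both are bijective.

Now let $B$ be a Hopf $C^*$-algebra, and let $\phi\mapsto Y\mapsto Z$
in (3). Both $(\id\ot\delta)(Y)$ and $Y_{12}Y_{13}$ lie in
$\cR(\hat S^p_V,B\ot B)$, the latter because $Y_{23}$ commutes with
$Y_{14}$. Consider (3) for $B\ot B$. There $\delta\phi$ and
$(\id\ot\delta)(Y)$ both have image $(\id\ot\delta)(Z)$ in the last set,
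while $(\phi\ot\phi)\delta$ and $Y_{12}Y_{13}$ both have image
$Z_{12}Z_{13}$. By injectivity, the conditions
\[
\delta\phi=(\phi\ot\phi)\delta,\qquad(\id\ot\delta)(Y)=Y_{12}Y_{13},
\qquad(\id\ot\delta)(Z)=Z_{12}Z_{13}
\]
are equivalent. This proves the assertion for the first row.

The second row is the same argument on the other leg. One applies $\delta$
to the third leg of $V'_{12}(V_p)_{13}=V''_{23}V'_{12}V''^*_{23}$, and
recovers $Y$ from $Z=(\id\ot L_V)(Y)$ through
$Z_{12}Y_{13}=V''_{23}Z_{12}V''^*_{23}$.\done

\stmt{Lemma}{2.2} Let $S$ and $B$ be Hopf $C^*$-algebras, and suppose that
$S$ has a co-identity $e$. Then $\phi\mapsto(\id\ot\phi)\delta$ is a
bijection from $\Hom(S,B)$ onto $\Mut(S,B)$.
\pf If $\epsilon\in\Mor(S,S\ot B)$ satisfies
$(\delta\ot\id)\epsilon=(\id\ot\epsilon)\delta$, then applying
$\id\ot e\ot\id$ gives $\epsilon=(\id\ot\phi)\delta$ with
$\phi=(e\ot\id)\epsilon$. Conversely, let $\phi\in\Mor(S,B)$ and
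$\epsilon=(\id\ot\phi)\delta$. Then that identity holds by coassociativity,
$(e\ot\id)\epsilon=\phi$, and
\[
\epsilon(S)(1\ot B)\subseteq
[(\id\ot\phi)(\delta(S)(1\ot S))(1\ot B)]\subseteq S\ot B.
\]
The two sides of the coaction identity are
$(\id\ot(\phi\ot\phi)\delta)\delta$ and $(\id\ot\delta\phi)\delta$. They
agree if $\phi\in\Hom(S,B)$, and applying $e\ot\id\ot\id$ gives the
converse.\done

\stmt{Theorem}{2.3} ([6, 4.9]) The following sets are in canonical
bijection:

\noindent $(a)$ the $U$-$V$-birepresentations;

\noindent $(b)$ $\Hom(S^p_U,S_V)$, and $\Hom(\hat S^p_V,\hat S_U)$;

\noindent $(c)$ $\Mut(S^p_U,S_V)$, and $\Mut(\hat S^p_V,\hat S_U)$;

\noindent $(a')$ $\Bi(\hat S^p_U,S^p_V)$;

\noindent $(b')$ $\Hom(S^p_U,S^p_V)$, and $\Hom(\hat S^p_V,\hat S^p_U)$;

\noindent $(c')$ $\Mut(S^p_U,S^p_V)$, and $\Mut(\hat S^p_V,\hat S^p_U)$.

\noindent The maps in $(b)$ and $(b')$ preserve antipodes, and those in
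$(b')$ preserve co-identities.
\pf A $U$-$V$-birepresentation lies in $M(\cK(H_U)\ot S_V)$, being a
representation of $V$. By Lemma 1.2 for $U$, it then lies in
$M(\hat S_U\ot S_V)$. So $(a)$ is $\Bi(\hat S_U,S_V)$. Lemma 2.1 gives
\[
\Bi(\hat S^p_U,S^p_V)\cong\Bi(\hat S_U,S^p_V)\cong\Bi(\hat S_U,S_V).
\]
It also identifies both sets in $(b)$ with $(a)$, and both sets in $(b')$
with $(a')$. Lemma 2.2 supplies $(c)$ and $(c')$.

Let $\phi$ and $\psi$ in $(b')$ correspond to $Y$ in $(a')$, so that
\[
(\id\ot\phi)(U_p)=Y=(\psi\ot\id)(V_p).
\]
For $f\in(\hat S^p_U)^*$, the map $\phi$ sends $(f\ot\id)(U_p)$ to
$(f\psi\ot\id)(V_p)$ and $(f\ot\id)(U_p^*)$ to $(f\psi\ot\id)(V_p^*)$.
Hence $\phi$ preserves antipodes, and so does the corresponding map
$L_V\phi$ in $(b)$. Applying $\id\ot e\ot e$ to
$(\id\ot\delta)(Y)=Y_{12}Y_{13}$ shows that the unitary $(\id\ot e)(Y)$ is
idempotent, hence equal to $1$. So $(\id\ot e\phi)(U'')=1$, that is,
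$e\phi=e$. Slicing the other leg gives the assertions for $\psi$ and
$\rho_U\psi$.\done

\heading{3. The Imprimitivity Theorem}

Let $U$, $V$ and $W$ be regular multiplicative unitaries of discrete type,
with $W$ a normal sub-multiplicative unitary of $V$ with quotient $U$. By
the definitions [6, 5.3 and 5.6], this provides a surjective Hopf
$*$-homomorphism $q:\hat S^p_V\to\hat S^p_U$ and an isomorphism
$\hat S^p_W\cong A^\epsilon$, where
\[
A=\hat S^p_V,\qquad D=\hat S_U,\qquad\Phi=\rho_Uq,\qquad
\epsilon=(\id\ot\Phi)\delta:A\to A\ot D.
\]
Put $\epsilon'=(\id\ot q)\delta$. We do not assume that $U$ is amenable.

\stmt{Theorem}{3.1} ([6, 6.2]) $\hat S^p_W$ is isomorphic to a full corner
of $C=\hat S^p_V\times_{\epsilon',r}S_U$. In particular, these two algebras
are strongly Morita equivalent.
\par\medskip

We first recall what $C$ is. As in [6, Section 6], one identifies the Hopf
$C^*$-algebra $D$ with $S_T$, where $T=\hat U\in M(\hat S_T\ot S_T)$ is the
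regular multiplicative unitary of [1, 6.1 and 6.8]. The crossed product is
then the $C^*$-algebra [1, 7.1 and 7.2]
\[
C=[\epsilon(A)(1\ot\hat S_T)]=[(1\ot\hat S_T)\epsilon(A)]
\subseteq M(A\ot\cK(H_T)).
\]
Both $A$ and $\hat S_T$ therefore map non-degenerately into $M(C)$. We
write $\pi$ for $\epsilon$ regarded as an element of $\Mor(A,C)$, and put
$u=1\ot T$, a unitary in $M(C\ot D)$. Thus
$C=[\pi(A)(\id\ot\omega)(u)]$. Since $\delta(d)=T(d\ot1)T^*$ on $D$, the
pentagon equation and the coaction identity read
\begin{gather}
(\id\ot\delta)(u)=u_{12}u_{13}, \tag{4}\\
u(\pi(a)\ot1)=(\pi\ot\id)(\epsilon(a))\,u\qquad(a\in A). \tag{5}
\end{gather}

As $U$ is of discrete type, $D$ is unital and has a Haar state $h$. We use
only the identity
\[
(\id\ot h)\delta(d)=h(d)1\qquad(d\in D). \tag{6}
\]
(If $\eta$ is a cofixed unit vector [1, 1.8 and 1.10], so that
$U(\xi\ot\eta)=\xi\ot\eta$ for all $\xi$, then (6) is immediate for the
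vector state of $\eta$ on $\hat S_U$.) Put
\[
p=(\id\ot h)(u)=1\ot p_0\in M(C),\qquad\text{where }p_0=(\id\ot h)(T).
\]

\stmt{Lemma}{3.2} $[CpC]=C$.
\pf We first check that $\epsilon$ is effective, which means that
\[
[(A\ot1)\epsilon(A)]=A\ot D. \tag{7}
\]
Let $Z=(\Phi\ot\id)(V')$ and $\cK=\cK(H_V)$. By (1),
$(\epsilon\ot\id)(V')=V'_{13}Z_{23}$. Moreover $(A\ot\cK)V'=A\ot\cK$, and
$[(\id\ot\omega)(Z)]=\Phi(A)=D$. So the left side of (7) equals
\begin{align*}
&[(\id\ot\id\ot\omega)((A\ot1\ot\cK)V'_{13}Z_{23})]\\
&\qquad=[(\id\ot\id\ot\omega)((A\ot1\ot\cK)Z_{23})]=A\ot D.
\end{align*}

Now we have
\[
[(C\ot1)\,u\,(\pi(A)\ot1)]=[(C\ot1)(\pi\ot\id)(\epsilon(A))]\,u
=(C\ot D)\,u=C\ot D.
\]
The first equality is (5). The second follows from $C=[C\pi(A)]$ and (7).
The third holds because $u$ is a unitary multiplier of $C\ot D$. The
continuous surjection $\id\ot h:C\ot D\to C$ sends
$(c\ot1)u(\pi(a)\ot1)$ to $cp\pi(a)$. Hence $[Cp\pi(A)]=C$, and multiplying
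by $C$ on the right gives $[CpC]=C$.\done

\stmt{Lemma}{3.3} $p$ is a projection, and $a\mapsto\pi(a)p$ is a
$*$-isomorphism from $A^\epsilon$ onto $pCp$.
\pf Applying $\id\ot\id\ot h$ to (4) and using (6), we get
\[
u(p\ot1)=p\ot1. \tag{8}
\]
Slicing (8) by $h$ gives $p^2=p$, so the contraction $p$ is a projection.
Slicing by $\omega$ gives $(\id\ot\omega)(u)p=\omega(1)p$, so that
$Cp=[\pi(A)p]$.

Let $E=(\id\ot h)\epsilon$. It fixes $A^\epsilon$ pointwise, and the
coaction identity and (6) give $\epsilon(E(a))=E(a)\ot1$. Thus
$E(A)=A^\epsilon$. Multiply (5) by $p\ot1$ on the right, use (8), and slice
by $h$. The result is $p\pi(a)p=\pi(E(a))p$. Therefore
\[
pCp=[p\pi(A)p]=[\pi(A^\epsilon)p]=A^\epsilon\ot\mathbb Cp_0,
\]
since $\pi(a)p=a\ot p_0$ for $a\in A^\epsilon$. The projection $p_0$ is
non-zero by Lemma 3.2, so $a\mapsto a\ot p_0$ is a $*$-isomorphism onto
this algebra.\done

\pf (Theorem 3.1) By Lemmas 3.2 and 3.3,
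$\hat S^p_W\cong A^\epsilon\cong pCp$ and $p$ is full. Hence $Cp$, with the
inner products $xy^*$ and $x^*y$, is a $C$-$\hat S^p_W$-imprimitivity
bimodule.\done

\stmt{Remark}{3.4} (a) The particular form of $A$ and $\epsilon$ entered
the two lemmas only in the proof of (7). They therefore hold for every
effective coaction of $S_T$ on a non-zero $C^*$-algebra, where $T$ is any
regular multiplicative unitary of compact type. The algebra need not be
unital, and the coaction need not be injective. This is [7, 2.7 and 2.9].

\noindent (b) Since $Cp=[\pi(A)p]$ and
$(\pi(a)p)^*\pi(b)p=E(a^*b)\ot p_0$, the bimodule $Cp$ is the separated
completion of $A$ for the inner product $E(a^*b)$, and
$C=[\pi(A)p\pi(A)]$. So the equivalence obtained here is the same as the
one in [6].

\heading{REFERENCES}

\noindent [1] S. Baaj and G. Skandalis, Unitaires multiplicatifs et
dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, Ann. Sci.
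\'Ecole Norm. Sup. (4) 26 (1993), 425--488.

\noindent [2] K. De Commer and M. Yamashita, A construction of finite index
$C^*$-algebra inclusions from free actions of compact quantum groups, Publ.
Res. Inst. Math. Sci. 49 (2013), 709--735; arXiv:1201.4022.

\noindent [3] J. Kustermans, Locally compact quantum groups in the
universal setting, Internat. J. Math. 12 (2001), 289--338.

\noindent [4] R. Meyer, S. Roy and S. L. Woronowicz, Homomorphisms of
quantum groups, M\"unster J. Math. 5 (2012), 1--24; arXiv:1011.4284.

\noindent [5] S. Neshveyev and M. Yamashita, Categorically Morita
equivalent compact quantum groups, Doc. Math. 23 (2018), 2165--2216;
arXiv:1704.04729.

\noindent [6] C. K. Ng, Morphisms of multiplicative unitaries, J. Operator
Theory 38 (1997), 203--224. Numbering as in arXiv:funct-an/9702006.

\noindent [7] C. K. Ng, Morita equivalences between fixed point algebras
and crossed products, Math. Proc. Cambridge Philos. Soc. 125 (1999),
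43--52. Numbering as in arXiv:funct-an/9709002.

\noindent [8] J. Rosenberg, Appendix to O. Bratteli's paper on ``Crossed
products of UHF algebras'', Duke Math. J. 46 (1979), 25--26.

\noindent [9] Y. Watatani, Index for $C^*$-subalgebras, Mem. Amer. Math.
Soc. 83 (1990), no. 424.

\noindent [10] S. L. Woronowicz, From multiplicative unitaries to quantum
groups, Internat. J. Math. 7 (1996), 127--149.

\end{document}
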